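\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pl}{\underline{p}}
\newcommand{\xl}{\underline{x}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{\textbf{Almost Sure Immiseration under Persistent Private Information: An Inverse Euler Approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When private shocks are i.i.d., an optimal insurance contract drives the agent's consumption to its lower bound almost surely. When shocks follow a general finite Markov chain, the best available result, due to Bloedel, Krishna and Leukhina (2025), gives convergence in probability. It requires regularity conditions and rules out over-reporting. We show that convergence in their model is almost sure for any number of types and any transition matrix with positive entries. Marginal utility grows at least exponentially, and the regularity conditions are not needed. We reach the same conclusions with unrestricted reporting for taste shocks, for productivity shocks, and for endowment shocks under exponential utility. The proofs extend to persistent types an inverse Euler equation that Chatterjee and Garrett (2026) derive for an agent whose beliefs differ from the firm's.

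\emph{JEL classification}: D31, D82, D86

\emph{Keywords}: immiseration, insurance, persistent private information, inverse Euler equation, dynamic mechanism design
\end{abstract}

\section{Introduction}

A basic lesson of the theory of dynamic insurance is that efficient contracts impoverish the people they insure. If a risk-averse agent privately observes i.i.d.\ shocks and is as patient as the insurer, his utility falls without bound along almost every path (Green, 1987, Thomas and Worrall, 1990; see also Atkeson and Lucas, 1992). This is known as immiseration. Shocks to income, health and productivity are persistent, however, and it has proved hard to establish how much of the lesson then survives.

The main advance is Bloedel, Krishna and Leukhina (2025, henceforth BKL). Their agent's endowment follows a finite Markov chain, and he can conceal income but cannot exaggerate it. Under regularity conditions, they prove immiseration in probability, with almost sure convergence in the binary case. Two questions remain. The first is whether immiseration is almost sure in general. Convergence in probability says that few agents are well off at any distant date, but it allows every agent to return to high consumption infinitely often. The second is whether immiseration occurs when the agent can lie in both directions.

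In this paper, we answer the first question positively, and we answer the second positively for three standard specifications of preferences. We also obtain a rate: marginal utility grows at least exponentially along almost every path. Our assumptions concern primitives only, and all incentive constraints are imposed.

Our starting point is an idea in Chatterjee and Garrett (2026, henceforth CG), who study finite-horizon credit contracts for an agent with a private stochastic discount factor. They move utility between dates by amounts that do not depend on reports. The shift is balanced using the agent's beliefs and priced using the firm's, so it yields an inverse Euler equation even when these beliefs differ. Under persistence, beliefs differ after every lie. We therefore seek an Euler equation that respects all the beliefs the agent might hold. The expected discount factor in CG's equation is then replaced by a matrix.

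\textbf{Model.} A risk-neutral firm commits to an infinite-horizon contract with an agent who shares its discount factor. The agent's private type follows a finite Markov chain with positive transition probabilities. The firm minimises the cost of delivering promised utility, subject to incentive compatibility.

\textbf{The case closest to the existing literature.} Section \ref{sec:A} treats BKL's environment. The firm's marginal cost of utility is a non-negative martingale. The difficulty is that consumption also depends on incentive multipliers inherited from the past, which can be large after unusual histories even when the martingale is small. We show that the martingale falls exponentially, and that the matrix Euler equation makes inherited multipliers decay geometrically in expectation. Together these facts exclude recurrent recoveries (Proposition \ref{prop:A}).

\textbf{Richer settings.} Section \ref{sec:B} allows arbitrary reports when payoffs are linear in utility indices. BKL's argument uses the fact that nobody can mimic the highest type, and this fact is now lost. In its place we show that, at each history, some type can be moved towards a Groves mechanism without attracting any other type. The Groves payments are made through report-independent shifts of the kind used by CG. Exponential immiseration follows again (Proposition \ref{prop:B}).

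\subsection{Further literature}

Several of our tools come from earlier work. The martingale approach is due to Thomas and Worrall (1990), and the use of a vector of promises to Fernandes and Phelan (2000). In Section \ref{sec:A}, the marginal cost martingale, the first-order conditions and the renewal of the contract after a highest report all appear in BKL. What we add there is a derivation free of regularity conditions, the bound (\ref{eq:partial}) and its combination with (\ref{eq:euler}), and the quantitative Lemma \ref{lem:volA}. Inverse Euler equations go back at least to Rogerson (1985). Golosov, Kocherlakota and Tsyvinski (2003) allow arbitrary skill processes when consumption enters utility separably. Garrett, Pavan and Toikka (2018) use report-independent perturbations, and mixtures with an efficient mechanism, to study long-run distortions when payoffs are quasi-linear. The efficient mechanism we use is that of Groves (1973); see Athey and Segal (2013) for the dynamic version.

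In continuous time, Zhang (2009) studies finite-state types, and Williams (2011) and Bloedel, Krishna and Strulovici (2023) study diffusions. Most recently, Loch-Temzelides (2026, Theorem 6.1) proves almost sure immiseration with two tastes and one-sided reporting, and notes that his argument does not extend to unrestricted reports. His economy has a resource constraint at each date and utility that is bounded below, so it is not nested in ours. Working-paper versions of BKL also discuss taste and productivity shocks. We know of no earlier proof of almost sure immiseration for general finite Markov chains, whether or not reports are restricted.

\section{General Model}\label{sec:model}

\textbf{Agent types.} Dates are $t=1,2,\dots$, and the firm and the agent have discount factor $\delta\in(0,1)$. The agent privately observes $\theta_t\in\{1,\dots,d\}$, where $d\ge2$. Types follow a Markov chain with a full-support initial distribution $p_0$ and transition matrix $P=(p_{ij})$. We write $p_i$ for row $i$ and assume $\pl=\min_{i,j}p_{ij}>0$. There is then a stationary distribution $\pi$ with positive entries, and a $\rho\in(0,1)$, such that
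\begin{equation}
P^s=\one\pi+O(\rho^s),\label{eq:mix}
\end{equation}
where $\one$ is the column vector of ones.

A history $h$ is a finite sequence of types or reports, and $hi$ is $h$ followed by $i$. For a function $F$ of histories, $F_t=F(\theta^t)$, where $\theta^t=(\theta_1,\dots,\theta_t)$. When we write $\E_h$, the length of $h$ is $t$ and the expectation is conditional on $\theta^t=h$. The norm $\|\cdot\|$ is the sum of absolute values.

\textbf{Environments and payoffs.} In each period the agent makes a report and receives an allocation $u\in\mathcal U\subset\R^n$, measured in units of utility. It costs the firm $\phi(u)$. Type $k$ obtains $\psi_{ki}(u)$ from the allocation meant for report $i$. A truthful type obtains $\psi_{kk}(u)=a_k\cdot u$, where $a_k$ has positive entries. We study two environments.

\emph{Environment A} is that of BKL. Type $i$ has endowment $\omega_i$, with $\omega_1<\dots<\omega_d$, and type $k$ may report any $i\le k$. Utility $U$ maps $(\underline c,\infty)$ onto $(-\infty,0)$, where $\underline c\ge-\infty$. It is strictly increasing, strictly concave and continuously differentiable, with $U'(c)\to\infty$ as $c\downarrow\underline c$. Absolute risk aversion is non-increasing, meaning that $\log U'$ is convex. Here $n=1$, $a_k=1$, $\mathcal U=(-\infty,0)$, and\footnote{The transfer is $\phi(u)-\omega_i$. We omit the endowment from the cost because its expected value does not depend on the contract.}
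\[
\phi=U^{-1},\qquad \psi_{ki}(u)=U(\phi(u)+\omega_k-\omega_i).
\]

\emph{Environment B} has $\psi_{ki}(u)=a_k\cdot u$, and every report is permitted. Section \ref{sec:B} states two further assumptions and gives examples.

In both environments $\mathcal U=\prod_{g=1}^n(-\infty,\bar u_g)$ with $\bar u_g\le\infty$, and $\phi(u)=\sum_g\phi_g(u^g)$. Each $\phi_g'$ is an increasing bijection from $(-\infty,\bar u_g)$ onto $(0,\infty)$, with inverse $y_g$. Moreover, $y_g(m)/(1+m)$ is bounded above. These properties are automatic in Environment A and assumed in Environment B.

\textbf{Feasible contracts.} A \emph{contract} $z=(u,v)$ specifies an allocation $u(h)\in\mathcal U$ and a promised utility $v(h)\in\R$ at each non-empty history. Let $w(h)=(v(hj))_{j=1}^d$ be the vector of promises for the next date. We require $\E\sum_t\delta^t(\|u_t\|+|\phi(u_t)|)<\infty$ and, at all histories,
\begin{align}
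v(hk)&=a_k\cdot u(hk)+\delta\,p_k\cdot w(hk),\label{eq:PK}\\
v(hk)&\ge\psi_{ki}(u(hi))+\delta\,p_k\cdot w(hi)\quad\text{whenever $k$ may report $i$},\label{eq:IC}\\
v(h)&\le V(h)\equiv\E_h\sum_{s\ge0}\delta^s a_{\theta_{t+s}}\cdot u_{t+s}.\label{eq:deliver}
\end{align}
These are promise keeping, incentive compatibility, and the requirement that the agent receives at least what he is promised. In Environment A, (\ref{eq:deliver}) is equivalent to $v<0$. A contract is \emph{exact} if $v=V$ and no reporting strategy gives any initial type $k$ more than $v(k)$. The payoff from a strategy is the upper limit of its expected discounted partial sums.

\textbf{Optimality.} \emph{Problem I} is to minimise $\E\sum_t\delta^{t-1}\phi(u_t)$ over all contracts with a given initial promise. The initial promise may be either the vector $w(\emptyset)$ or the scalar $p_0\cdot w(\emptyset)$. \emph{Problem II} is the same minimisation over exact contracts. Problem I is the recursive formulation and Problem II the sequential one. We do not need them to agree, and we call a contract \emph{optimal} if it solves either.

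\begin{lem}\label{lem:exist}
If some contract delivers the initial promise, then Problem I has a solution.
\end{lem}

\textbf{Immiseration.} Let $m(h)=\nabla\phi(u(h))$. In Environment A, this is the reciprocal of the marginal utility of consumption. A contract \emph{immiserates the agent at rate} $\kappa>0$ if, almost surely,
\[
e^{\kappa t}\,\|m(\theta^t i)\|\to0\quad\text{and}\quad v(\theta^t i)\to-\infty\qquad\text{for every type }i.
\]
The first limit implies that every component of $u_t$ tends to $-\infty$. Both of our main results use the following criterion.

\begin{lem}\label{lem:crit}
Fix a contract and a non-empty history $h_0$. Suppose that there are non-negative functions $M$ and $N$, defined on $h_0$ and its extensions, and a constant $C$, such that:
\begin{enumerate}
\item[(a)] $M_t$ is a martingale;
\item[(b)] $\|m(hi)\|\le CN(h)$ and $\E_hN_{t+s}\le C\,(M(h)+\rho^sN(h))$ for all $h$, $i$ and $s\ge0$;
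\item[(c)] for each $\bar M>0$ there are $T$ and $\eta>0$ such that every $h$ with $0<M(h)\le\bar M$ has an extension $h'$, by at most $T$ reports, with $|M(h')-M(h)|\ge\eta M(h)$.
\end{enumerate}
Then, conditional on $h_0$, the contract immiserates the agent at some rate $\kappa>0$. The rate depends only on $C$, $\rho$, $\pl$ and the values of $T$ and $\eta$ for $\bar M=1$.
\end{lem}

One can think of $M$ as the permanent component of the firm's marginal cost, and of $N$ as a bound that also includes the transitory components. Condition (b) says that the transitory components fade in expectation. Condition (c) says that the permanent component always faces proportional risk.

\subsection{Discussion of relationship to stochastic discounting}

In CG, the agent privately draws an i.i.d.\ discount factor $\tilde\delta_t$, and firms face a gross interest rate $R$. In our notation, their Proposition 7 states that
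\[
\E_F[m_{t+1}]=R\,\E_A[\tilde\delta_t]\,\E_F[m_t],
\]
where $F$ and $A$ denote firm and agent beliefs given the history before date $t$. Agent beliefs determine which shifts of utility leave earlier incentives intact. Firm beliefs determine what those shifts cost.

The agent in Environment B with $n=1$ also has a private stochastic discount factor, namely $\delta a_{\theta_{t+1}}/a_{\theta_t}$. If his type is $k$ and he has reported $i$, he forecasts it using $p_k$, while the firm uses $p_i$. A shift between two dates that is neutral for one type is typically not neutral for the others. But a shift spread over $d+1$ dates can be neutral for all of them. With $R\delta=1$, this leads to
\begin{equation}
\E_h[\lambda_{t+1}]=\lambda(h)P,\label{eq:euler}
\end{equation}
where the row vector $\lambda(h)$ contains the marginal costs of the promises $w(h)$. In Environment B we obtain $\lambda$ directly from such shifts. In Environment A, a liar's payoff is not linear in $u$, and we obtain the same equation from Lagrange multipliers. In both cases $M=\lambda\cdot\one$ is a martingale, since $P\one=\one$. The remaining eigenvalues of $P$ account for condition (b).

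\section{Agent with a hidden endowment}\label{sec:A}

This section considers Environment A. Fix an optimal contract and a history $h_0$ that ends in type $d$. Such a history is reached almost surely. Let $\CC$ be the class of contracts over which cost is minimised. For $z'\in\CC$, let $w[z']$ be its initial vector of promises, and let $K(z';f)$ be its cost when the first type has distribution $f$. Let $f(h)$ be the row of $P$ belonging to the last entry of $h$.

\begin{lem}\label{lem:eulerA}
There are vectors $\lambda(h)\in\R^d$, defined on $h_0$ and its extensions, such that the continuation contract after $h$ minimises
\begin{equation}
K(z';f(h))-\lambda(h)\cdot w[z']\label{eq:support}
\end{equation}
over $z'\in\CC$, and (\ref{eq:euler}) holds. The process $M=\lambda\cdot\one$ is a non-negative martingale and, for every $j$,
\begin{equation}
\sum_{i\le j}\lambda_i(h)\ge f_j(h)\,m(hj)>0.\label{eq:partial}
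\end{equation}
Conditions (a) and (b) of Lemma \ref{lem:crit} hold with $N(h)=\sum_j\sum_{i\le j}\lambda_i(h)$.
\end{lem}

Individual entries of $\lambda$ can be negative, so (\ref{eq:euler}) alone would allow large multipliers that cancel on average. Inequality (\ref{eq:partial}) prevents this. Because the partial sums of $\lambda$ are positive, the size of $\lambda$ is measured by the linear function $N$, and (\ref{eq:euler}) determines the expectation of any linear function.

The next step is to show that incentives require the martingale to move.

\begin{lem}\label{lem:volA}
The martingale in Lemma \ref{lem:eulerA} satisfies condition (c) of Lemma \ref{lem:crit}, with $T$ and $\eta$ depending only on $\bar M$ and the primitives.
\end{lem}

If $M$ were nearly constant for many periods after a highest report, the agent would be almost fully insured during those periods. Truth-telling would then have to be supported by very large punishments at later dates. We bound such punishments by comparing the contract with a constant transfer.

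\begin{prop}\label{prop:A}
In Environment A, there is a $\kappa>0$, independent of the initial promise, such that every optimal contract immiserates the agent at rate $\kappa$. In particular, his consumption $c_t$ and promised utility $v_t$ almost surely satisfy
\[
c_t\to\underline c,\qquad v_t\to-\infty,\qquad \liminf_{t\to\infty}\frac1t\log U'(c_t)\ge\kappa .
\]
\end{prop}

Thus almost every agent eventually falls below any given level of consumption $c>\underline c$ and never regains it. With constant relative risk aversion above one, consumption tends to zero at least exponentially. With constant absolute risk aversion, it falls at least linearly. The sign and the strength of serial correlation are unrestricted.

BKL also show that positive serial correlation makes incentives increasingly high-powered. This too holds along almost every path.

\begin{cor}\label{cor:back}
Suppose that $p_k$ first-order stochastically dominates $p_i$ whenever $k>i$. Under any optimal contract that is exact, $v(\theta^tk)-v(\theta^ti)\to\infty$ almost surely for all $k>i$.
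\end{cor}

\section{Findings for unrestricted reporting}\label{sec:B}

We now turn to Environment B. Let $x_j(M)=(y_g(Ma_j^g))_{g=1}^n$. This is the allocation that type $j$ would receive under full information if the marginal cost of utility were $M$. We assume that each $y_g$ is continuously differentiable, and we put $r_g(m)=my_g'(m)$ and $r=\sum_gr_g$. Our two further assumptions are as follows.
\begin{enumerate}
\item[(B1)] There is a $D$ such that $0<r_g(m')\le Dr_g(m)$ for all $g$ whenever $m/2\le m'\le2m$.
\item[(B2)] There are types $k^*$ and $j^*$ such that, for each $\bar M>0$,
\[
\inf_{0<M\le\bar M}\frac{a_{k^*}\cdot(x_{j^*}(M)-x_{k^*}(M))}{r(M)}>0.
\]
\end{enumerate}
The first limits how fast curvature can change. The second says that full insurance gives some type a non-negligible gain from lying. Since
\begin{equation}
y_g(Ma')-y_g(Ma)=\int_{a}^{a'}r_g(Mb)\,\frac{db}{b},\label{eq:integral}
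\end{equation}
(B1) implies (B2) whenever $n=1$ and the $a_i$ are not all equal.

\begin{example}[Endowments]\label{ex:1}
As in Green (1987), utility is $-e^{-\sigma c}$. Endowments $\omega_i$ are not all equal, and can be over-reported or under-reported. For a transfer $b$, put $u=-e^{-\sigma b}$ and $a_i=e^{-\sigma\omega_i}$. Then $y(m)=-1/(\sigma m)$ and $r(m)=1/(\sigma m)$, so the assumptions hold.
\end{example}

\begin{example}[Tastes]\label{ex:2}
As in Atkeson and Lucas (1992), utility is $a_iU(c)$ for $c>0$, with the $a_i$ not all equal. Let $U$ be twice continuously differentiable with $U'>0$ and relative risk aversion $\sigma(c)\in[1,\bar\sigma]$. Put $u=U(c)$, so that $m=1/U'(c)$ and $r(m)=c/(m\sigma(c))$. The elasticity of $c$ with respect to $m$ lies in $[1/\bar\sigma,1]$, so the assumptions hold.
\end{example}

\begin{example}[Productivity]\label{ex:3}
In the dynamic Mirrlees model, an agent of skill $\omega_i>0$ who produces $Y>0$ has utility $U(c)-(Y/\omega_i)^\alpha/\alpha$. Here $\alpha>1$, skills are not all equal, and $U$ is as in Example \ref{ex:2}. The cost is $c-Y$. Put $u=(U(c),-Y^\alpha/\alpha)$ and $a_i=(1,\omega_i^{-\alpha})$. The marginal cost of the second component is $Y^{1-\alpha}$, and $r_2(m)=m^{-\alpha/(\alpha-1)}/(\alpha-1)$. On $(0,\bar M]$ the function $mr_1(m)$ is bounded, and hence so is $r_1/r_2$. By (\ref{eq:integral}), (B2) holds when $k^*$ is more skilled than $j^*$.
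\end{example}

We first extend CG's perturbation. Let $a^g=(a_i^g)_{i=1}^d$, and let $\mathcal K\subset\R^d$ be the span of the vectors $P^sa^g$, for $s\ge0$ and $1\le g\le n$.

\begin{lem}\label{lem:eulerB}
Fix an optimal contract in Environment B. For each non-empty $h$ there is a unique $\lambda(h)\in\mathcal K$ such that
\begin{equation}
\E_h[m^g_{t+1+s}]=\lambda(h)\cdot P^sa^g\qquad\text{for all $g$ and all $s\ge0$}.\label{eq:eulerB}
\end{equation}
Conditions (a) and (b) of Lemma \ref{lem:crit} hold with $M=\lambda\cdot\one$ and $N(h)=\sum_{s=1}^d\E_h\|m_{t+s}\|$.
\end{lem}

Equation (\ref{eq:eulerB}) implies that the two sides of (\ref{eq:euler}) agree on $\mathcal K$. For instance, with two types and autocorrelation $\varrho=p_{11}+p_{22}-1$, it gives
\[
\E_h[m_{t+3}-m_{t+2}]=\varrho\,\E_h[m_{t+2}-m_{t+1}].
\]
Inverse marginal utility need not be a martingale, but its long-run forecast is one, and that forecast is proportional to $M$.

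\begin{lem}\label{lem:volB}
The martingale in Lemma \ref{lem:eulerB} satisfies condition (c) of Lemma \ref{lem:crit}, with $T$ and $\eta$ depending only on $\bar M$ and the primitives.
\end{lem}

To see why, note that some report-independent shift gives every type one extra unit of utility, at a marginal cost of $M$. If $M$ were constant, this shift would work like money, and the firm could use it to run a Groves mechanism. Consider the type whose current promise is lowest relative to his Groves payoff. He can be offered the Groves mechanism, with a lump sum that leaves him indifferent, and no other type will want this offer. So his continuation must already be close to full insurance. By (B2), that is not incentive compatible.

\begin{prop}\label{prop:B}
In Environment B, there is a $\kappa>0$, independent of the initial promise, such that every optimal contract immiserates the agent at rate $\kappa$.
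\end{prop}

Almost surely, then, consumption falls at least linearly in Example \ref{ex:1}, and tends to zero at least exponentially in Examples \ref{ex:2} and \ref{ex:3}. In Example \ref{ex:3}, required output also grows at least exponentially. The proof never identifies which incentive constraints bind. It also allows several types to share the same $a_i$, so the agent may have private information about his prospects as well as about his current circumstances.

\section{Conclusions}

We have shown that persistence of private information does not weaken immiseration to a statement about probabilities. In BKL's model, it occurs along almost every path and at an exponential rate. For the usual specifications of taste and productivity shocks, and for endowment shocks under exponential utility, it does so with no restriction on reports. The common source of these results is an inverse Euler equation that allows for the differing beliefs of agents who have lied.

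Some cases are outside our analysis. We assume finitely many types, positive transition probabilities, a fixed interest rate and utility that is unbounded below. We do not treat over-reporting of endowments under general utility, where the incentive constraints need not be convex. Finally, our propositions apply to every solution of either problem, but we prove existence only for Problem I.

\appendix
\section*{Appendix:\ \ Omitted proofs}

Throughout, $C$ denotes a positive constant that depends only on the primitives and may change from line to line. We use four elementary facts. In each, $\CC$ is either the class of all contracts or the class of exact contracts.

\medskip\noindent
\textbf{(F1)} \emph{Every continuation of a member of $\CC$ is in $\CC$.} Only exactness needs comment. If type $k$ had a profitable strategy after $h$, the agent could report truthfully unless and until his type history is $hk$, and then use that strategy. This event has positive probability, so he would gain.

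\medskip\noindent
\textbf{(F2)} \emph{Suppose that $(u,v)$ satisfies (\ref{eq:PK}) and (\ref{eq:IC}), and that its continuations after all histories of some fixed length are in $\CC$. Then it is in $\CC$.} By induction it suffices to consider length one. Summability is clear. Condition (\ref{eq:deliver}), or its version with equality, follows from
\begin{equation}
(V-v)(hk)=\delta\sum_jp_{kj}(V-v)(hkj).\label{eq:gap}
\end{equation}
If the continuations are exact, a type $k$ who first reports $i$ obtains at most $\psi_{ki}(u(i))+\delta p_k\cdot w(i)\le v(k)$.

\medskip\noindent
\textbf{(F3)} \emph{The class $\CC$ is convex.} In Environment A, for $k>i$ and $c=\phi(u)$, we have $\psi_{ki}'(u)=U'(c+\omega_k-\omega_i)/U'(c)$. This lies in $(0,1)$ and is non-decreasing, because $\log U'$ is convex. So in both environments the payoff from any strategy is convex in $u$, while the truthful payoff is linear. The cost of a mixture is summable, since $\phi$ is convex and bounded below by an affine function.

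\medskip\noindent
\textbf{(F4)} \emph{Suppose that $u$ and $u+\varepsilon_0(\tilde u-u)$ are allocations of contracts, for some $\varepsilon_0>0$. Then the right derivative at $\varepsilon=0$ of the cost of $u+\varepsilon(\tilde u-u)$ is $\E\sum_t\delta^{t-1}m_t\cdot(\tilde u_t-u_t)$, and this sum has a finite positive part.} By convexity, the difference quotients decrease as $\varepsilon\downarrow0$, and they are summable at $\varepsilon_0$. The claim follows by monotone convergence.

\subsection*{Proofs of results in Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Let $\nu$ be the finite measure that gives a history of length $t$ the weight $\delta^{t-1}\Pr(\theta^t=h)$. Take a minimising sequence of contracts. Each function $\phi(u)-a_i\cdot u$ is strictly convex with an interior minimum, and so is at least $\|u\|/C-C$. By (\ref{eq:deliver}), its integral along the contract is at most the cost minus $p_0\cdot w(\emptyset)$. Hence $\int\|u\|\,d\nu$ is bounded along the sequence.

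It follows that $u(h)$ and $V(h)$ are bounded for each $h$, and that $v(h)$ is bounded above. The initial promise and (\ref{eq:PK}) then bound $v(h)$ below, by induction on the length of $h$. Pass to a subsequence that converges at every history to some $(u,v)$, with $u(h)$ in the closure of $\mathcal U$. If $\bar u_g$ is finite, extend $\phi_g$ to $\bar u_g$ by its limit, which may be $+\infty$.

Since $\phi_g'\to0$ at $-\infty$, for each $\varepsilon>0$ the negative part of $\phi_g(u^g)$ is at most $\varepsilon|u^g|$ plus a constant. These negative parts are therefore uniformly integrable along the sequence. By Fatou's lemma, the cost of $u$ is at most the infimum. Likewise, the positive part of $u^g$ is at most $\varepsilon|\phi_g(u^g)|$ plus a constant, and $\int|\phi_g(u^g)|\,d\nu$ is bounded. So these positive parts are uniformly integrable, and Fatou's lemma shows that the limit satisfies (\ref{eq:deliver}). It is also summable.

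In Environment A, finite cost implies $u(h)\in\mathcal U$. In both environments, (\ref{eq:PK}) and (\ref{eq:IC}) therefore pass to the limit. Suppose finally that, in Environment B, $u^g(h)=\bar u_g$ for some $g$ and $h$. Mix the limit with a feasible contract, putting weight $\varepsilon>0$ on the latter. The result is feasible. Its cost has derivative $-\infty$ at $\varepsilon=0$, because $\phi_g'\to\infty$ at $\bar u_g$ and the other difference quotients have a summable upper bound. For small $\varepsilon$ it costs less than the infimum, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
\textbf{The martingale falls exponentially.} Fix $\bar M$, and take $T$ and $\eta\le1$ from (c). Suppose that $0<M(h)\le\bar M$, and let $h'$ in (c) have length $t+s$. The ratio $X=M_{t+s}/M(h)$ has conditional mean one, so
\[
\E_h\sqrt X=1-\tfrac12\E_h(\sqrt X-1)^2\le\beta\equiv1-\tfrac12\pl^T(\sqrt{1+\eta}-1)^2<1.
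\]
As $\sqrt{M_t}$ is a supermartingale, $\E_h\sqrt{M_{t+T}}\le\beta\sqrt{M(h)}$. This also holds if $M(h)=0$.

Fix a date $t_0$. Let $S_l=\sqrt{M_{t_0+lT}}$ if $M_{t_0+jT}\le\bar M$ for all $j<l$, and let $S_l=0$ otherwise. Then $\E S_l\le\beta^l\E S_0$, so $\sum_l\beta^{-l/2}S_l<\infty$ almost surely. Also $M_{t+1}\le M_t/\pl$. Therefore $M_t=O(\beta^{t/T})$ almost surely on the event $\{\sup_{t\ge t_0}M_t\le\bar M\}$.

A non-negative martingale is almost surely bounded. Letting $\bar M$ range over the integers gives $M_t\to0$. Now take $\bar M=1$ and let $t_0$ vary. We obtain $M_t=O(\beta^{t/T})$ almost surely, with the values of $\beta$ and $T$ for $\bar M=1$.

\textbf{The bound $N$ falls exponentially.} We use the following case of the theorem of Robbins and Siegmund (1971). If $X_l$, $Y_l$ and $Z_l$ are non-negative and adapted, and $\E[X_{l+1}\mid\mathcal F_l]\le X_l+Y_l-Z_l$, then $\sum_lZ_l<\infty$ almost surely on $\{\sum_lY_l<\infty\}$.

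With $C$ as in (b), choose $L$ such that $C\rho^L\le1/4$. Choose $\kappa>0$ such that $e^{\kappa L}\le2$ and $e^\kappa\beta^{1/T}<1$. For $t_l=t_0+lL$ and $X_l=e^{\kappa t_l}N_{t_l}$, condition (b) gives
\[
\E[X_{l+1}\mid\theta^{t_l}]\le X_l+2Ce^{\kappa t_l}M_{t_l}-\tfrac12X_l.
\]
The middle terms are almost surely summable, so $X_l\to0$. Using $L$ consecutive values of $t_0$, we obtain $e^{\kappa t}N_t\to0$. By (b), $e^{\kappa t}\|m(\theta^ti)\|\to0$.

\textbf{Promised utility.} Since $y_g(m)/(1+m)$ is bounded above, (b) gives a constant $C'$ such that
\[
v(hi)\le V(hi)\le a_i\cdot u(hi)+C'(1+M(h)+N(h)).
\]
At $h=\theta^t$, the first term on the right tends to $-\infty$ and the second stays bounded.
\end{proof}

\subsection*{Proofs of results in Section \ref{sec:A}}

\begin{proof}[Proof of Lemma \ref{lem:eulerA}]
\textbf{The initial vector.} Let $z$ be the continuation after $h_0$, and take $z'\in\CC$. Replace $z$ by $(1-\varepsilon)z+\varepsilon z'$, and lower $u(h_0)$ by $\varepsilon\delta p_d\cdot(w[z']-w[z])$. This leaves $v(h_0)$ unchanged, and no other type may report $d$. By (F1)--(F3), the new contract is feasible for small $\varepsilon>0$. Optimality and convexity of $K$ give
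\[
K(z';p_d)-K(z;p_d)\ge m(h_0)\,p_d\cdot(w[z']-w[z]).
\]
So $z$ minimises (\ref{eq:support}) with $\lambda(h_0)=m(h_0)p_d$.

\textbf{The inductive step.} Suppose that $\lambda=\lambda(h)$ has been found, and write $f=f(h)$. By (F1) and (F2), minimising (\ref{eq:support}) amounts to choosing $u_i<0$ and $z^i\in\CC$, for each $i$, to minimise
\[
\sum_if_i\big(\phi(u_i)+\delta K(z^i;p_i)\big)-\sum_i\lambda_i\big(u_i+\delta p_i\cdot w[z^i]\big)
\]
subject to
\[
\psi_{ki}(u_i)+\delta p_k\cdot w[z^i]-u_k-\delta p_k\cdot w[z^k]\le0\qquad\text{for all }k>i.
\]
The objective and the finitely many constraints are real-valued convex functions on a convex set. Adding $i\varepsilon$ to each $u_i$ at the solution makes every constraint strict, since $\psi_{ki}'<1$. Under these conditions there are multipliers $\mu_{ki}\ge0$ such that the solution minimises the Lagrangian (Luenberger, 1969, Section 8.3, Theorem 1). Put
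\[
A_i=\lambda_i+\sum_{j<i}\mu_{ij},\qquad B_i=\sum_{k>i}\mu_{ki},
\]
and define $\lambda(hi)$ by
\begin{equation}
f_i\,\lambda(hi)=A_ip_i-\sum_{k>i}\mu_{ki}p_k.\label{eq:update}
\end{equation}
The Lagrangian is then
\[
\sum_i\Big[f_i\phi(u_i)-A_iu_i+\sum_{k>i}\mu_{ki}\psi_{ki}(u_i)\Big]+\delta\sum_if_i\Big[K(z^i;p_i)-\lambda(hi)\cdot w[z^i]\Big].
\]
Each bracket is minimised separately. So the continuation after $hi$ minimises (\ref{eq:support}) at $hi$, and
\begin{equation}
f_i\,m(hi)=A_i-\sum_{k>i}\mu_{ki}\psi_{ki}'(u(hi)),\qquad f_i\,M(hi)=A_i-B_i,\label{eq:foc}
\end{equation}
where the second equation comes from (\ref{eq:update}).

\textbf{The Euler equation and the bounds.} When (\ref{eq:update}) is summed over $i$, the terms in $\mu$ cancel. This gives (\ref{eq:euler}), so $M$ is a martingale. By (\ref{eq:foc}), $\lambda_1=A_1>0$ at every history. Iterating (\ref{eq:euler}), the first entry of $\lambda(h)P^s$ is positive for all $s$. Its limit is $M(h)\pi_1$, and so $M(h)\ge0$.

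Next, (\ref{eq:foc}) implies
\begin{equation}
\sum_{i\le j}\big(\lambda_i-f_iM(hi)\big)=\sum_{i\le j<k}\mu_{ki}\ge B_j.\label{eq:cut}
\end{equation}
Since $M\ge0$, we obtain $\sum_{i\le j}\lambda_i\ge B_j+f_jM(hj)=A_j\ge f_jm(hj)$. This is (\ref{eq:partial}). It implies $m(hj)\le N(h)/\pl$ and $\|\lambda(h)\|\le2N(h)$. Finally, $N=\lambda\cdot\ell$ with $\ell=(d,d-1,\dots,1)$. By (\ref{eq:euler}) and (\ref{eq:mix}),
\[
\E_hN_{t+s}=\lambda(h)\cdot P^s\ell\le C\big(M(h)+\rho^sN(h)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:volA}]
\textbf{Properties of utility.} The ratio $|U(c)|/U'(c)=\int_0^\infty U'(c+b)/U'(c)\,db$ is non-decreasing in $c$. Hence $m|y(m)|$ is non-decreasing in $m$, while $|y(m)|$ is decreasing. For all $m,M>0$, it follows that
\begin{equation}
m|y(m)|\le(m+M)|y(M)|,\qquad|y(m)-y(M)|\le|M/m-1|\,|y(M)|.\label{eq:y}
\end{equation}
For $k>i$, the function $\psi_{ki}$ is convex and tends to zero as $u\uparrow0$. So $\psi_{ki}(u)/u$ is non-decreasing, and it is less than one. Given $\bar M$, there is therefore a $\gamma>0$ such that
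\begin{equation}
\psi_{ki}(u)-u\ge\gamma|u|\qquad\text{for all $k>i$ and $u\le y(\bar M)$}.\label{eq:gain}
\end{equation}

\textbf{A bound on promises.} A constant transfer $b>\underline c-\omega_1$ defines an exact contract $z^b$, with allocation $U(\omega_i+b)<0$ for report $i$. Mix the continuation after $h$ with $z^b$. Since this continuation minimises (\ref{eq:support}), (F4) gives
\[
\lambda(h)\cdot(w[z^b]-w(h))\le\E_h\sum_{s\ge1}\delta^{s-1}m_{t+s}\big(U(\omega_{\theta_{t+s}}+b)-u_{t+s}\big)\le\E_h\sum_{s\ge1}\delta^{s-1}m_{t+s}|u_{t+s}|.
\]
As $b\to\infty$, $w[z^b]\to0$. By (\ref{eq:partial}) and (\ref{eq:euler}), $\E_hm_{t+s}\le\E_hN_{t+s-1}\le d\|\lambda(h)\|$. Using (\ref{eq:y}), we conclude that, for every $M>0$,
\begin{equation}
\sum_j\lambda_j(h)\,|v(hj)|\le\frac{M+d\|\lambda(h)\|}{1-\delta}\,|y(M)|.\label{eq:promise}
\end{equation}

\textbf{Consequences of a nearly constant martingale.} Fix $h$ with $M\equiv M(h)\in(0,\bar M]$. Put $y=y(M)$ and $h_1=hd$. Let $T\ge2$, and suppose that $|M(h')-M|<\eta M$ for every extension $h'$ of $h$ by at most $T+1$ reports. We derive a contradiction for suitable $T$ and $\eta$.

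Let $e(h')=\|\lambda(h')-Mf(h')\|/M$. Equations (\ref{eq:update}) and (\ref{eq:foc}) at a history $h'$ can be written
\[
\lambda(h'i)=M(h'i)p_i+\frac1{f_i}\sum_{k>i}\mu_{ki}(p_i-p_k),\qquad m(h'i)=M(h'i)+\frac1{f_i}\sum_{k>i}\mu_{ki}(1-\psi_{ki}').
\]
For $i=d$ the sums are empty, so $e(h_1)\le\eta$. If $h'$ extends $h_1$ by fewer than $T$ reports, (\ref{eq:cut}) gives $B_i\le(e(h')+\eta)M$. Hence both $e(h'i)$ and $|m(h'i)/M-1|$ are at most $\eta+2(e(h')+\eta)/\pl$. By induction, there is a $C_T$, depending only on $T$ and $\pl$, such that
\[
e(h')\le\xi\quad\text{and}\quad|m(h')/M-1|\le\xi,\qquad\text{where }\xi=C_T\eta,
\]
whenever $h'$ extends $h_1$ by between $1$ and $T$ reports. Require $\xi\le\pl/2$. Then (\ref{eq:y}) gives $|u(h')-y|\le2\xi|y|$ at these histories.

If $h'$ extends $h_1$ by exactly $T$ reports, then $\lambda_j(h')\ge\pl M/2$ for all $j$, and $\|\lambda(h')\|\le2M$. By (\ref{eq:promise}),
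\[
|v(h'j)|\le C_0|y|,\qquad\text{where }C_0=\frac{2(1+2d)}{\pl(1-\delta)}.
\]
Note that $C_0$ does not depend on $T$. Both $v(h'j)$ and $y/(1-\delta)$ lie in $[-C_0|y|,0]$. Iterating (\ref{eq:PK}), every $h''$ that extends $h_1$ by one or two reports therefore satisfies
\[
\Big|v(h'')-\frac y{1-\delta}\Big|\le\zeta|y|,\qquad\text{where }\zeta=\frac{2\xi}{1-\delta}+\delta^{T-1}C_0.
\]
Substitute these bounds into (\ref{eq:IC}) at $h_1$, with $k=d$ and $i=1$. Since $0<\psi_{d1}'<1$, we obtain $\psi_{d1}(y)-y\le(2\zeta+2\xi)|y|$. Choose first $T$ and then $\eta$ so that $2\zeta+2\xi<\gamma$. This contradicts (\ref{eq:gain}), so (c) holds with $T+1$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
Type $d$ occurs almost surely. Apply Lemmas \ref{lem:crit}, \ref{lem:eulerA} and \ref{lem:volA} at each of the countably many histories $h_0$ at which it first occurs. The constants in these lemmas depend on neither $h_0$ nor the initial promise. The statements about consumption follow from $m_t=1/U'(c_t)$.
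\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:back}]
Let $k>i$. By stochastic dominance, type $k$ can use private randomisation to simulate a copy of the chain that starts at $i$ and never exceeds his true type. Suppose that after $h$ he reports this copy. At each date his flow payoff is at least that of a truthful agent with the simulated history, and at the first date it is $\psi_{ki}(u(hi))$. Flow payoffs are negative, so by Tonelli's theorem his payoff is an average of pure-strategy payoffs. Exactness and (F1) give
\[
v(hk)\ge v(hi)+\psi_{ki}(u(hi))-u(hi).
\]
The claim follows from (\ref{eq:gain}), since $u(\theta^ti)\to-\infty$ almost surely.
\end{proof}

\subsection*{Proofs of results in Section \ref{sec:B}}

\begin{proof}[Proof of Lemma \ref{lem:eulerB}]
Take numbers $b=(b_s^g)$, $s\ge0$, of which finitely many are non-zero. The \emph{shift $b$ after $h$} adds $\delta^{-s}b_s^g$ to $u^g$ at every history that extends $h$ by $s+1$ reports, with promises recomputed from (\ref{eq:PK}). If $h'$ extends $h$ by $q\ge0$ reports, both sides of (\ref{eq:IC}) for type $k$ at $h'$ rise by
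\[
\delta^{-q}\sum_{s\ge q}\sum_gb_s^g\,(P^{s-q}a^g)_k,
\]
whatever the report. So these constraints are unaffected, and $w(h)$ rises by $\Gamma(b)=\sum_{s,g}b_s^gP^sa^g$.

If $\Gamma(b)=0$, no earlier constraint is affected either. By (F1) and (F2), the shift $\varepsilon b$ is then feasible for small $\varepsilon$ of either sign. Optimality gives $\sum_{s,g}b_s^g\,\E_hm^g_{t+1+s}=0$. For general $b$, this sum is therefore a linear function of $\Gamma(b)\in\mathcal K$. This proves (\ref{eq:eulerB}).

By (\ref{eq:mix}), $P^sa^g\to(\pi\cdot a^g)\one$. Hence $\one\in\mathcal K$ and
\[
M(h)=\lim_{s\to\infty}\frac{\E_hm^g_{t+s}}{\pi\cdot a^g}\ge0.
\]
The law of iterated expectations shows that $M$ is a martingale.

By the Cayley--Hamilton theorem, the vectors $P^sa^g$ with $s<d$ span $\mathcal K$. So $\sum_g\sum_{s<d}|\lambda\cdot P^sa^g|$ is a norm on $\mathcal K$. By (\ref{eq:eulerB}), its value at $\lambda(h)$ is $N(h)$, and thus $\|\lambda(h)\|\le CN(h)$. Therefore
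\[
\E_hN_{t+s}=\sum_g\sum_{q<d}\lambda(h)\cdot P^{s+q}a^g\le C\big(M(h)+\rho^sN(h)\big).
\]
Finally, $\|m(hi)\|\le N(h)/\pl$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:volB}]
\textbf{Payments.} Fix $b^\circ$ with $\Gamma(b^\circ)=\one$. To \emph{pay $\tau$ at $h'$} is to apply the shift $(\tau/\delta)b^\circ$ after $h'$. This raises by $\tau$ the payoff of every type who has made the reports $h'$, and it does not affect later incentives. By (\ref{eq:eulerB}), its first-order cost, evaluated at $h'$, is $\tau M(h')$.

Fix $h$ with $M\equiv M(h)\in(0,\bar M]$. Write $x_j=x_j(M)$ and $r=r(M)$. Let $\xl$ be the componentwise minimum of the $x_j$, and put
\[
\tau_j=-\frac{\phi(x_j)-\phi(\xl)}M.
\]
By (B1) and (\ref{eq:integral}), $\|x_j-\xl\|\le Cr$. By convexity, $|\tau_j|\le a_j\cdot(x_j-\xl)\le Cr$. Since $x_k$ maximises $a_k\cdot x-\phi(x)/M$,
\begin{equation}
a_k\cdot x_k+\tau_k\ge a_k\cdot x_j+\tau_j\qquad\text{for all }k,j.\label{eq:groves}
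\end{equation}

\textbf{A feasible perturbation.} Consider the following plan after $h$. In each of the first $T$ periods, report $j$ receives $x_j$ and is paid $\tau_j$. In later periods every report receives $\xl$. The shifts that implement the payments are added to these allocations. The sum may lie outside $\mathcal U$ at finitely many histories, but payoffs are linear and so remain well defined. By (\ref{eq:groves}), the plan and its truthful values satisfy (\ref{eq:PK}) and (\ref{eq:IC}). Let $G_k$ be its value to an agent whose first type is $k$.

Choose $i$ to minimise $v(hi)-G_i$, and call the minimum $L$. Let $\tilde u$ be the part of the plan that starts with report $i$, with an additional payment of $L$ at $hi$. A type $k$ who reports $i$, receives $\tilde u$ and is truthful afterwards obtains at most
\[
G_k+L\le v(hk).
\]
Type $i$ obtains exactly $v(hi)$.

At $hi$ and its extensions, replace $u$ by $(1-\varepsilon)u+\varepsilon\tilde u$, and mix the promises in the same way. For small $\varepsilon>0$, all allocations lie in $\mathcal U$. By linearity and the previous paragraph, $w(h)$ is unchanged, and (\ref{eq:PK}) and (\ref{eq:IC}) hold everywhere. Beyond some date, each altered continuation is a mixture of an original continuation and the constant contract $\xl$, which is exact. By (F1)--(F3), the new contract is feasible.

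\textbf{The optimality condition.} From now on, expectations are conditional on $hi$, and dates $s\ge0$ are counted from $hi$. Thus $M_0=M(hi)$. Let $\hat x_s=x_{\theta_s}$ for $s<T$, and $\hat x_s=\xl$ for $s\ge T$. Optimality and (F4) give
\[
\E\sum_{s\ge0}\delta^sm_s\cdot(\hat x_s-u_s)+M_0L+\E\sum_{s<T}\delta^sM_s\tau_{\theta_s}\ge0.
\]
In particular, the first sum converges absolutely. Let $\Delta=V(hi)-v(hi)\ge0$. The equality $v(hi)=G_i+L$ says that
\[
L=\E\sum_{s\ge0}\delta^sa_{\theta_s}\cdot(u_s-\hat x_s)-\Delta-\E\sum_{s<T}\delta^s\tau_{\theta_s}.
\]
Substituting for $L$, we find
\begin{equation}
\E\sum_{s\ge0}\delta^s(m_s-M_0a_{\theta_s})\cdot(u_s-\hat x_s)+M_0\Delta\le\E\sum_{s<T}\delta^s(M_s-M_0)\tau_{\theta_s}.\label{eq:key}
\end{equation}

\textbf{Consequences of a nearly constant martingale.} Fix $\zeta>0$. By (B1) and (\ref{eq:integral}), there is a $\xi\in(0,1/2)$, depending only on $\zeta$ and the primitives, such that
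\begin{equation}
|m-Ma_j^g|\le2\xi M\quad\text{implies}\quad|y_g(m)-x_j^g|\le\zeta r.\label{eq:modulus}
\end{equation}
Take $\eta\le1/2$ with $\eta\max_{j,g}a_j^g\le\xi$. Suppose that $|M(h')-M|<\eta M$ for every extension $h'$ of $h$ by at most $T$ reports. The right side of (\ref{eq:key}) is then at most $C\eta Mr$.

To bound the left side, note that $m_s^g-Ma_{\theta_s}^g$ has the same sign as $u_s^g-x_{\theta_s}^g$, and that $|M_0-M|a_{\theta_s}^g\le\xi M$. Hence
\begin{align*}
(m_s^g-M_0a^g_{\theta_s})(u_s^g-x^g_{\theta_s})&\ge\big(|m_s^g-Ma^g_{\theta_s}|-\xi M\big)\,|u_s^g-x^g_{\theta_s}|\\
&\ge\xi M\big(|u_s^g-x^g_{\theta_s}|-2\zeta r\big).
\end{align*}
The last step follows from (\ref{eq:modulus}) if $|u_s^g-x^g_{\theta_s}|>\zeta r$, and is immediate otherwise. For $s\ge T$, the left side of (\ref{eq:key}) contains the further term $(m_s-M_0a_{\theta_s})\cdot(x_{\theta_s}-\xl)$. This is at least $-CMr$, because $m_s$ and $x_{\theta_s}-\xl$ are non-negative. Also $M_0\ge\xi M$. Dividing (\ref{eq:key}) by $\xi M$, we obtain
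\begin{equation}
Z\equiv\E\sum_{s\ge0}\delta^s\|u_s-x_{\theta_s}\|+\Delta\le Cr\Big(\zeta+\frac{\eta+\delta^T}\xi\Big).\label{eq:Z}
\end{equation}

\textbf{The contradiction.} Let $V^*\in\R^d$ be the values of the full-information allocation, so that $V_k^*=a_k\cdot x_k+\delta p_k\cdot V^*$. A history that extends $hi$ by one or two reports has conditional probability at least $\pl^2$. If such a history $h'$ ends in $k$, the definition of $Z$ and (\ref{eq:gap}) give
\[
|v(h')-V_k^*|\le CZ\quad\text{and}\quad\|u(h')-x_k\|\le CZ.
\]
Substitute these bounds into (\ref{eq:IC}) at $hi$, for type $k^*$ and report $j^*$. This yields
\[
a_{k^*}\cdot(x_{j^*}-x_{k^*})\le CZ.
\]
By (B2), the left side is at least $\gamma r$, for some $\gamma>0$ that depends only on $\bar M$ and the primitives. Choose $\zeta$ small, which fixes $\xi$. Then choose $\eta$ small and $T$ large. By (\ref{eq:Z}), we can ensure $CZ<\gamma r$, a contradiction.
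\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
By Lemmas \ref{lem:eulerB} and \ref{lem:volB}, Lemma \ref{lem:crit} applies at each history of length one, with constants that depend only on the primitives.
\end{proof}

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Athey, S., and I. Segal (2013). An efficient dynamic mechanism. \emph{Econometrica} 81.

Atkeson, A., and R. E. Lucas (1992). On efficient distribution with private information. \emph{Review of Economic Studies} 59.

Bloedel, A. W., R. V. Krishna, and O. Leukhina (2025). Insurance and inequality with persistent private information. \emph{Econometrica} 93, 821--857.

Bloedel, A. W., R. V. Krishna, and B. Strulovici (2023). Persistent private information revisited. Working paper.

Chatterjee, S., and D. F. Garrett (2026). Competitive credit and present bias: A stochastic discounting approach. arXiv:2602.09728.

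Fernandes, A., and C. Phelan (2000). A recursive formulation for repeated agency with history dependence. \emph{Journal of Economic Theory} 91.

Garrett, D. F., A. Pavan, and J. Toikka (2018). Robust predictions of dynamic optimal contracts. Working paper.

Golosov, M., N. Kocherlakota, and A. Tsyvinski (2003). Optimal indirect and capital taxation. \emph{Review of Economic Studies} 70.

Green, E. J. (1987). Lending and the smoothing of uninsurable income. In \emph{Contractual Arrangements for Intertemporal Trade}. University of Minnesota Press.

Groves, T. (1973). Incentives in teams. \emph{Econometrica} 41.

Loch-Temzelides, T. (2026). Optimal insurance with persistent private information: Welfare and finite-horizon approximation. arXiv:2612.31801.

Luenberger, D. G. (1969). \emph{Optimization by Vector Space Methods}. Wiley.

Robbins, H., and D. Siegmund (1971). A convergence theorem for non negative almost supermartingales and some applications. In \emph{Optimizing Methods in Statistics}. Academic Press.

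Rogerson, W. P. (1985). Repeated moral hazard. \emph{Econometrica} 53.

Thomas, J., and T. Worrall (1990). Income fluctuation and asymmetric information: An example of a repeated principal-agent problem. \emph{Journal of Economic Theory} 51.

Williams, N. (2011). Persistent private information. \emph{Econometrica} 79.

Zhang, Y. (2009). Dynamic contracting with persistent shocks. \emph{Journal of Economic Theory} 144.
\par}

\end{document}
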